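\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Clop}{\mathsf{Clop}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lab}{\mathsf{t}}

\title{Free Products of Boolean Algebras Represent\\ Every Commutative Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ketonen, every countable commutative semigroup embeds into the isomorphism types of countable Boolean algebras under direct product. We study the corresponding problem for the \emph{free} product, or equivalently for Cartesian products of compact zero-dimensional spaces. Our first result is that every commutative semigroup can be represented in this way. The algebras may be taken of any regular uncountable cardinality that is at least the size of the semigroup.

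For countable algebras this fails, since Trnkov\'a showed that they represent no nontrivial finite group. Our second result identifies the exact obstruction for algebras with infinitely many atoms. A countable commutative semigroup is represented by free products of such countable algebras if and only if it is \emph{naturally ordered}, meaning that $s=s+u+v$ implies $s=s+u$. It follows that a finite commutative semigroup is represented by free products of countable Boolean algebras if and only if all of its subgroups are trivial.
\end{abstract}

\tableofcontents

\section{Introduction}

The direct product of Boolean algebras satisfies almost none of the laws of ordinary arithmetic. Hanf \cite{hanf57} found an algebra which is isomorphic to its cube but not to its square, and Ad\'amek, Koubek, and Trnkov\'a \cite{akt} realized every abelian group by direct products. Ketonen \cite{ketonen} proved that countable algebras already realize every countable commutative semigroup (see \cite{pierce89} for an exposition and \cite{ghm} for a recent strengthening). Boolean algebras also have a second product, the free product $A*B$, which Stone duality turns into the Cartesian product of spaces. This leads to the question of which commutative semigroups $S$ have a \emph{representation} by free products (Def.~\ref{def:rep}), that is, a family of pairwise non-isomorphic algebras $B_s$ with $B_s*B_t\cong B_{s+t}$.

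Such questions were studied systematically by Trnkov\'a and her collaborators from the 1970s onwards. Every commutative semigroup is represented by products of topological spaces \cite{tr75b}, even of zero-dimensional complete metric spaces \cite{vinarek}, and every countable one by products of countable second countable Hausdorff spaces \cite{tr85a}. The general method \cite{tr75a} forms infinite disjoint unions of infinite products, so it does not produce compact spaces. For Boolean algebras, Trnkov\'a and Koubek \cite{tk} constructed $B$ with $B\cong B*B*B\not\cong B*B$, and Trnkov\'a \cite{tr85b} pursued this phenomenon for separable Boolean spaces. To the best of our knowledge, the case of arbitrary commutative semigroups has remained open for Boolean spaces, and even for compact Hausdorff spaces.

Our first main result settles it. For every regular uncountable cardinal $\lambda$, every commutative semigroup of size at most $\lambda$ is represented by free products of Boolean algebras of size $\lambda$ (Thm.~\ref{thm:all}). As in Trnkov\'a's method, we distinguish spaces by the exponents in the infinite products that they contain. The new point is how these products are assembled into a compact space. We realize each $s\in S$ as the measure of a set $U$, and index the products by the piecewise measure-preserving maps defined on $U$. Clopen sets are obtained by prescribing \emph{part} of such a map (Def.~\ref{def:BU}). A disjoint union of domains then gives exactly a free product of algebras.

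Countable algebras behave differently. Trnkov\'a \cite{tr80} proved that if the $m$-th and $n$-th free powers of a countable Boolean algebra are isomorphic, with $m<n$, then so are the $m$-th and $(m+1)$-th. In particular, the value $\lambda=\aleph_1$ above cannot be lowered. Free products of countable algebras were also investigated by Pierce \cite{pierce72,pierce83}, and there are non-homeomorphic countable spaces with homeomorphic squares \cite{mv}. However, we know of no earlier counterpart of Ketonen's theorem for free products.

Our second main result provides one. A countable commutative semigroup is represented by countable Boolean algebras with infinitely many atoms if and only if it is naturally ordered (Def.~\ref{def:nat}). The same criterion holds for countable metrizable spaces with infinitely many isolated points (Thm.~\ref{thm:countable}). The condition on atoms excludes only the algebras that are finite, atomless, or a direct product of one of each. For periodic or cancellative semigroups it can be dropped, and nontrivial subgroups are then the only obstruction (Cor.~\ref{cor:groupfree}). For general semigroups it cannot be dropped (Ex.~\ref{ex:finite}), and we do not classify the representations that use the excluded algebras.

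\paragraph{Outline:} Section \ref{sec:rep} fixes terminology and gives the obstruction in the countable case. Section \ref{sec:measure} constructs the monoid-valued measures used in both main proofs. Section \ref{sec:ladder} gives a family of Boolean spaces whose exponents in an infinite product can be recovered, and Section \ref{sec:all} uses it to prove the first main result. Section \ref{sec:diagram} recalls how diagrams describe metrizable Boolean spaces, and Section \ref{sec:countable} proves the second main result.

\paragraph{Conventions:} All semigroups and monoids are commutative, and $\N=\{0,1,2,\dots\}$. Boolean algebras satisfy $0\neq1$. A Boolean space is a nonempty compact zero-dimensional Hausdorff space, and $\Clop(X)$ is its algebra of clopen sets, so that $\Clop(X\times Y)\cong\Clop(X)*\Clop(Y)$. A direct factor of $B$ is an algebra $B|b=\{a\in B: a\le b\}$ with $b\ne0$. We write $\sqcup$ for disjoint union.

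\section{Representations of Semigroups}\label{sec:rep}

We begin with the two notions that appear in our main results, together with some examples to which we will return.

\begin{definition}\label{def:rep}
A \textbf{representation} of a semigroup $S$ by spaces is a family $(X_s)_{s\in S}$ of pairwise non-homeomorphic spaces with $X_s\times X_t\cong X_{s+t}$ for all $s,t$. A representation by Boolean algebras is a family $(B_s)_{s\in S}$ of pairwise non-isomorphic algebras with $B_s*B_t\cong B_{s+t}$ for all $s,t$.
\end{definition}

By Stone duality, representations by (countable) Boolean algebras correspond to representations by (metrizable) Boolean spaces.

\begin{definition}\label{def:nat}
A semigroup $S$ is \textbf{naturally ordered}, or $\mathcal J$-trivial, if $s=s+u+v$ implies $s=s+u$ for all $s,u,v\in S$. A \textbf{positive order} on $S$ is a translation-invariant partial order with $s\le s+t$ for all $s,t$.
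\end{definition}

A semigroup with a positive order is naturally ordered, since $s\le s+u\le s+u+v$. Conversely, a naturally ordered semigroup has the positive order in which $s\le t$ when $t=s$ or $t\in s+S$.

\begin{example}\label{ex:group}
No nontrivial group is naturally ordered. A representation of $\mathbb Z/2$ amounts to an algebra $B$ with $B\cong B*B*B\not\cong B*B$.
\end{example}

\begin{example}\label{ex:ordered}
The additive semigroups $\mathbb Q_{>0}$ and $\N_{>0}\times\mathbb Z/n$ are naturally ordered, as is every semilattice.
\end{example}

The following obstruction rests on the absorption of an isolated point, which for countable Boolean algebras goes back to Vaught \cite{vaught}. We claim no novelty for it; compare \cite{tr80,dob82}.

\begin{proposition}\label{prop:necessary}
If $S$ is represented by metrizable spaces, each with infinitely many isolated points, then $S$ is naturally ordered.
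\end{proposition}
\begin{proof}
Such a space $Y$ contains a sequence of distinct isolated points $y_n$ which either converges or has no cluster point. In both cases, sending $y_n$ to $y_{n+1}$ and fixing all other points is a homeomorphism $Y\to Y\setminus\{y_0\}$. So $Y\cong Y\sqcup\mathsf 1$, where $\mathsf 1$ is a point. For all $s,u\in S$ we therefore have
\[ X_{s+u}\cong X_s\times(X_u\sqcup\mathsf 1)\cong X_{s+u}\sqcup X_s. \]
If $s=s+u+v$, applying this twice gives
\[ X_s=X_{s+u+v}\cong X_{s+u+v}\sqcup X_{s+u}=X_s\sqcup X_{s+u}\cong X_{s+u}, \]
and so $s=s+u$.
\end{proof}

\section{Refinement and Measures}\label{sec:measure}

In this section we realize the elements of a semigroup as measures of sets. The first two lemmas are ordered variants of known results: see Wehrung \cite{wehrung} for embeddings into refinement monoids, and Dobbertin \cite{dob83} for the resulting measures. We prove the versions that we need.

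\begin{definition}
An \textbf{ordered monoid} is a monoid $M$ with a translation-invariant partial order. It is \textbf{positive} if $0$ is its least element, and \textbf{discrete} if the order is equality. It has \textbf{refinement} if, whenever $m\ge1$ and $a_1+\dots+a_m\le b_1+b_2$, there are $x_{ij}\in M$ such that
\begin{equation}\label{eq:refine}
a_i=x_{i1}+x_{i2}\quad(1\le i\le m),\qquad x_{1j}+\dots+x_{mj}\le b_j\quad(j=1,2).
\end{equation}
Embeddings of ordered monoids are required to preserve and reflect the order.
\end{definition}

\begin{lemma}\label{lem:refine}
Every countable positive (resp.\ discrete) ordered monoid embeds into a countable positive (resp.\ discrete) ordered monoid with refinement.
\end{lemma}
\begin{proof}
It suffices to solve one instance of (\ref{eq:refine}) in a countable extension of the same kind, since we can then take the union of a countable chain in which every instance is eventually solved.

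So let $a_1+\dots+a_m\le b_1+b_2$ in $M$. Let $N$ be obtained from $M$ by freely adjoining elements $x_{ij}$. A \emph{cover} of $u=a+\sum n_{ij}x_{ij}\in N$ is a tuple $(k_1,\dots,k_m;l_1,l_2)$ of natural numbers such that, for all $i,j$,
\[ k_i+l_j\ge n_{ij}\ \text{ in the positive case},\qquad k_i+l_j=n_{ij}\ \text{ in the discrete case}. \]
Its \emph{value} is $a+\sum k_ia_i+l_1b_1+l_2b_2$. Let $\phi(u)$ be the set of elements of $M$ which are greater than or equal to the value of some cover of $u$. Put $u\le v$ if $\phi(u+w)\supseteq\phi(v+w)$ for all $w\in N$, where in the discrete case we require equality.

This is a translation-invariant preorder. It is symmetric in the discrete case. In the positive case $0\le u$ for all $u$, because a cover of $u+w$ is also a cover of $w$, with no larger value. For $a\in M$ we have $\phi(a)=\{c: a\le c\}$, and $a\le b$ in $M$ implies $\phi(a+w)\supseteq\phi(b+w)$. So the preorder restricts to the given order on $M$.

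Increasing $k_i$ by one is a value-preserving bijection from the covers of $a_i+w$ to those covers of $x_{i1}+x_{i2}+w$ that have $k_i\ge1$. A cover of $x_{i1}+x_{i2}+w$ with $k_i=0$ has $l_1,l_2\ge1$. Decreasing both $l_j$ by one and increasing every $k_r$ by one turns it into a cover with $k_i=1$ and no larger value. Hence
\[ \phi(a_i+w)=\phi(x_{i1}+x_{i2}+w). \]
Similarly, increasing $l_j$ by one shows that $\phi(b_j+w)\subseteq\phi(\sum_ix_{ij}+w)$. In the discrete case this is an equality, by the previous argument with rows and columns exchanged. Thus the quotient of $N$ by the equivalence relation of the preorder is the required extension.
\end{proof}

A \textbf{measure} on a ring of sets $\C$ is a map $\mu$ from $\C$ to a monoid with $\mu(\emptyset)=0$ and $\mu(F\sqcup G)=\mu(F)+\mu(G)$.

\begin{lemma}\label{lem:measure}
Let $M$ be a countable ordered monoid with refinement. Let $\C$ be the ring of compact open subsets of a disjoint union of Cantor sets $U_a$, one for each $a\in M$. There is a measure $\mu:\C\to M$ with $\mu(U_a)=a$ such that:
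\begin{enumerate}[(i)]
\item If $G\ne\emptyset$ and $\mu(G)\le b_1+b_2$, then $G=G_1\sqcup G_2$ for nonempty $G_j\in\C$ with $\mu(G_j)\le b_j$;
\item If $M$ is discrete, then between any two nonempty members of $\C$ of equal measure there is a homeomorphism preserving the measures of all clopen subsets.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Identify each $U_a$ with $2^\N$. List the triples $(G,b_1,b_2)$ with $G\neq\emptyset$ so that each occurs infinitely often. We define $\mu$ on cylinders by induction on their length, starting from $\mu(U_a)=a$.

At step $n$, suppose that the $n$-th triple has $G=C_1\sqcup\dots\sqcup C_m$, for cylinders $C_i$ of length $n$ with $\sum\mu(C_i)\le b_1+b_2$. Apply refinement, and give the two halves of $C_i$ the values $x_{i1}$ and $x_{i2}$. The halves of every other cylinder $C$ of length $n$ receive the values $\mu(C)$ and $0$. If the supposition fails, use this last rule for all cylinders of length $n$. These values extend to a measure. Every triple with $\mu(G)\le b_1+b_2$ is treated at some step, and we take $G_j$ to be the union of the $j$-th halves of the $C_i$.

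(ii) We use Vaught's back-and-forth method. Suppose that the two sets have finite partitions into nonempty clopen blocks, matched so as to preserve measure. If a block is split in two, then by (i) its partner can be split into nonempty parts with the same measures. Alternating sides, we make every clopen subset a union of blocks at some stage. The limit is a measure-preserving isomorphism of clopen algebras.
\end{proof}

To pass to uncountable semigroups, we isolate the first-order content of the discrete case.

\begin{definition}\label{def:chart}
A \textbf{chart system} consists of a ring $\C$ of subsets of a set $K$, a measure $\mu$ from $\C$ to a monoid $M$, and a set $\Gamma$ of bijections between members of $\C$, called \textbf{charts}, such that:
\begin{enumerate}[{\bf [C.1]}]
\item A chart maps each member of $\C$ contained in its domain to a member of $\C$ of the same measure;
\item Identity maps of members of $\C$ are charts, and charts are closed under inverses, composition, and restriction to members of $\C$;
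\item Every element of $M$ is the measure of a nonempty set, and there is a chart between any two nonempty sets of equal measure;
\item A nonempty set of measure $a+b$ is a disjoint union of nonempty sets of measures $a$ and $b$.
\end{enumerate}
\end{definition}

Taking $b=0$ in \textbf{[C.4]} shows that every nonempty member of $\C$ is infinite.

\begin{proposition}\label{prop:chart}
Let $\lambda$ be an infinite cardinal and $S$ a semigroup with $|S|\le\lambda$. There is a chart system in which $S$ is a subsemigroup of $M$, and $K$, $\C$, and $\Gamma$ have size at most $\lambda$.
\end{proposition}
\begin{proof}
Chart systems are the models of a first-order theory in a finite language. The sorts are $K,\C,M,\Gamma$, and the symbols are $0$, $+$, $\mu$, and the relations $x\in U$ and $\gamma(x)=y$. The axioms are those above, together with extensionality for sets and charts. Add a constant of sort $M$ for each element of $S$, and axioms saying that these constants are distinct and add as in $S$.

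Finitely many of the new axioms involve only a countable subsemigroup of $S$. Adjoin a zero to it, order it discretely, and apply Lemmas \ref{lem:refine} and \ref{lem:measure}. Taking all measure-preserving homeomorphisms between compact open sets as charts gives a model of these axioms. The result now follows from the compactness and L\"owenheim--Skolem theorems.
\end{proof}

\section{Ladder Spaces}\label{sec:ladder}

The aim of this section is to find Boolean spaces $Y_z$ such that a product of them, with each factor occurring finitely often, determines almost all of its exponents. We attach a stationary set to each $Y_z$ and compare filtrations on a closed unbounded set. This is a standard way to distinguish uncountable Boolean algebras; see \cite{scepin,gs}. What we add is an invariant that counts repeated factors.

Fix a regular uncountable cardinal $\lambda$. The ordinals below $\lambda$ of cofinality $\omega$ can be split into $\lambda$ pairwise disjoint stationary sets \cite[Ch.~8]{jech}, which we denote $E_z$ for $z<\lambda$. For each such ordinal $\alpha$, choose a \textbf{ladder} $L_\alpha$: a set of successor ordinals with order type $\omega$ and supremum $\alpha$.

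\begin{definition}
For $z<\lambda$, the \textbf{ladder space} $Y_z$ is the following closed subspace of $2^\lambda$:
\[ Y_z=\{y\subseteq\lambda:\ y\cap L_\alpha=\emptyset\text{ for all }\alpha\in y\cap E_z\}. \]
For a nonempty $U\subseteq\lambda$ and a finite-to-one map $\sigma:U\to\lambda$, put $Y_\sigma=\prod_{x\in U}Y_{\sigma(x)}$.
\end{definition}

Equivalently, $Y_\sigma$ is the space of independent sets of the graph on $U\times\lambda$ which joins $(x,\alpha)$ to $(x,\beta)$ whenever $\alpha\in E_{\sigma(x)}$ and $\beta\in L_\alpha$. For $\alpha<\lambda$, put
\[ V_\alpha=(U\cap\alpha)\times\alpha,\qquad \pi_\alpha(y)=y\cap V_\alpha. \]

\begin{definition}
The \textbf{depth} of a continuous surjection $\pi:Y\to Y'$ of Boolean spaces is the supremum of those $n$ for which there are nonempty clopen sets $b_0,\dots,b_n\subseteq Y$ such that each $\pi(b_{i+1})$ is a nowhere dense subset of $\pi(b_i)$.
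\end{definition}

By Stone duality, the depth is an isomorphism invariant of the pair formed by $\Clop(Y)$ and its subalgebra of preimages under $\pi$ of clopen sets.

\begin{lemma}\label{lem:depth}
Let $c\subseteq Y_\sigma$ be a nonempty clopen set which depends only on the coordinates in a finite set $F\subseteq U\times\lambda$. Let $z<\lambda$ and $I=\sigma^{-1}(z)$, and suppose that $F\cap(I\times\lambda)=\emptyset$. If $\alpha\in E_z$ satisfies $I\subseteq\alpha$ and $F\subseteq V_\alpha$, then $\pi_\alpha:c\to\pi_\alpha(c)$ has depth $|I|$.
\end{lemma}
\begin{proof}
Write $W=\pi_\alpha(c)=\{y\in c:y\subseteq V_\alpha\}$. For $H\subseteq I$, consider the closed set
\[ W_H=\{y\in W:\ y\cap(H\times L_\alpha)=\emptyset\}. \]
We first establish three facts.

(a) \emph{$W_H$ is nonempty and is the image of a clopen subset of $c$.} It contains $y\cap F$ for any $y\in c$. For $x\in I$, the neighbours of $(x,\alpha)$ are exactly the vertices in $\{x\}\times L_\alpha$. So $W_H$ is the image of $\{y\in c:H\times\{\alpha\}\subseteq y\}$.

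(b) \emph{If $H'\not\subseteq H$, then $W_{H'}\cap W_H$ is nowhere dense in $W_H$.} Let $y\in W_H$, and let $F'$ be finite with $F\subseteq F'\subseteq V_\alpha$. Choose $x\in H'\setminus H$, and choose $\beta\in L_\alpha$ above all second coordinates occurring in $F'$. As $\beta$ is a successor, every neighbour of $(x,\beta)$ has second coordinate above $\beta$. So $(y\cap F')\cup\{(x,\beta)\}$ is independent. It agrees with $y$ on $F'$ and lies in $W_H\setminus W_{H'}$.

(c) \emph{The image of any clopen $b\subseteq c$ is a finite union of sets $C\cap W_H$ with $C$ clopen in $W$.} We may assume that $b=\{y\in c:y\cap F'=y_0\}\neq\emptyset$ for some finite $F'$. A point $y\in W$ lies in $\pi_\alpha(b)$ if and only if $y\cap F'=y_0\cap V_\alpha$ and $y$ contains no neighbour of a vertex of $y_0\setminus V_\alpha$. Indeed, these conditions are necessary, and when they hold $y\cup y_0$ is a preimage in $b$. Now $L_\beta\cap\alpha$ is finite for $\beta>\alpha$, and $\alpha\in E_{\sigma(x)}$ only for $x\in I$. So the only vertices outside $V_\alpha$ with infinitely many neighbours in $V_\alpha$ are the $(x,\alpha)$ with $x\in I$. Hence $\pi_\alpha(b)=C\cap W_H$ for a clopen $C$, where $H=\{x\in I:(x,\alpha)\in y_0\}$.

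By (a) and (b), a maximal chain of subsets of $I$ shows that the depth is at least $|I|$.

For the reverse inequality, let $R$ be the image of a nonempty clopen subset of $c$. Let $m(R)$ be the least $|H|$ such that $R$ contains a nonempty set $C\cap W_H$ with $C$ clopen. By (c) this is defined, and $0\le m(R)\le|I|$. It suffices to show that if $R'\subseteq R$ are two such images with $m(R')\le m(R)$, then $R'$ has nonempty interior in $R$.

Choose $\emptyset\ne C\cap W_H\subseteq R'$ with $|H|=m(R')$, and write $R$ as a finite union of nonempty sets $C_i\cap W_{H_i}$. Since $|H_i|\ge m(R)\ge|H|$, either $H_i=H$ or $H_i\not\subseteq H$. By (b), we can shrink $C$ so that it still meets $W_H$ but misses every $W_{H_i}$ with $H_i\ne H$. Then $C\cap R=C\cap W_H$ is a nonempty open subset of $R$ contained in $R'$.
\end{proof}

\begin{proposition}\label{prop:exponents}
If $Y_\sigma$ and $Y_\tau$ have homeomorphic nonempty clopen subsets, then $|\sigma^{-1}(z)|=|\tau^{-1}(z)|$ for all but finitely many $z$.
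\end{proposition}
\begin{proof}
Let $c$ and $c'$ be the two subsets, and let $\theta:\Clop(c)\to\Clop(c')$ be an isomorphism. Let $A_\alpha\subseteq\Clop(c)$ be the subalgebra generated by the coordinates in $V_\alpha$. It consists of the preimages of clopen sets under $\pi_\alpha:c\to\pi_\alpha(c)$. The $A_\alpha$ form a continuous increasing chain of subalgebras of size less than $\lambda$, with union $\Clop(c)$. Define $A'_\alpha\subseteq\Clop(c')$ in the same way. Since $\lambda$ is regular and uncountable, the set of $\alpha$ with $\theta(A_\alpha)=A'_\alpha$ is closed and unbounded.

For all but finitely many $z$, the disjointness hypothesis of Lemma \ref{lem:depth} holds for both $c$ and $c'$. For such a $z$, stationarity gives arbitrarily large $\alpha\in E_z$ with $\theta(A_\alpha)=A'_\alpha$. The two projections at $\alpha$ have the same depth. For large enough $\alpha$, these depths are $|\sigma^{-1}(z)|$ and $|\tau^{-1}(z)|$.
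\end{proof}

\section{From Charts to Free Products}\label{sec:all}

We now combine the previous two sections to prove our first main result. Keep $\lambda$ as above, and fix a chart system with $K$, $\C$, and $\Gamma$ of size at most $\lambda$. We may assume that $K\subseteq\lambda$.

\begin{definition}\label{def:BU}
Let $U\in\C$ be nonempty. A map $\sigma:U\to K$ is \textbf{admissible} if $U$ has a finite partition into members of $\C$, on each of which $\sigma$ agrees with a chart. Such a map is finite-to-one. Put
\[ \Omega_U=\{(\sigma,y):\ \sigma:U\to K\text{ is admissible and }y=(y_x)_{x\in U}\in Y_\sigma\}. \]
Let $B_U$ be the algebra of subsets of $\Omega_U$ generated by the sets
\[ [\gamma]=\{(\sigma,y):\sigma\text{ extends }\gamma\},\qquad [x,\alpha]=\{(\sigma,y):\alpha\in y_x\}, \]
where $\gamma$ is a chart with domain contained in $U$, $x\in U$, and $\alpha<\lambda$.
\end{definition}

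The inclusion of $U$ into $K$ is admissible, so $\Omega_U$ is nonempty.

\begin{lemma}\label{lem:BU}
Let $U,V\in\C$ be nonempty.
\begin{enumerate}[(i)]
\item For admissible $\sigma:U\to K$, the set $\Omega_\sigma=\{\sigma\}\times Y_\sigma$ belongs to $B_U$, and $B_U|\Omega_\sigma\cong\Clop(Y_\sigma)$;
\item $|B_U|=\lambda$;
\item If $\mu(U)=\mu(V)$, then $B_U\cong B_V$;
\item If $U\cap V=\emptyset$, then $B_{U\sqcup V}\cong B_U*B_V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $\sigma$ is pieced together from the charts $\gamma_1,\dots,\gamma_n$, then $\Omega_\sigma=[\gamma_1]\cap\dots\cap[\gamma_n]$. Every $[\gamma]$ either contains $\Omega_\sigma$ or misses it, and the traces of the sets $[x,\alpha]$ generate $\Clop(Y_\sigma)$.

(ii) There are at most $\lambda$ generators, and $|\Clop(Y_\sigma)|=\lambda$.

(iii) By \textbf{[C.3]} there is a chart $h:U\to V$. By \textbf{[C.1]} and \textbf{[C.2]}, the map $(\sigma,y)\mapsto(\sigma\circ h,(y_{h(x)})_{x\in U})$ is a bijection $\Omega_V\to\Omega_U$. It takes $[\gamma]$ to $[\gamma\circ h]$, with $h$ suitably restricted, and $[h(x),\alpha]$ to $[x,\alpha]$. So it takes the generators of $B_V$ onto those of $B_U$.

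(iv) A map on $U\sqcup V$ is admissible if and only if its restrictions to $U$ and $V$ are. So restriction identifies $\Omega_{U\sqcup V}$ with $\Omega_U\times\Omega_V$. For a chart $\gamma$ with domain $G$ we have
\[ [\gamma]=[\gamma|_{G\cap U}]\times[\gamma|_{G\cap V}], \]
and each $[x,\alpha]$ depends on only one of the two factors. Conversely, the preimage of a generator of $B_U$ or $B_V$ under the corresponding projection is a generator of $B_{U\sqcup V}$. Thus $B_{U\sqcup V}$ is the algebra generated by the rectangles $b\times b'$ with $b\in B_U$ and $b'\in B_V$, which is the free product.
\end{proof}

\begin{proposition}\label{prop:recover}
If $B_U$ and $B_V$ have isomorphic direct factors, then $\mu(U)=\mu(V)$.
\end{proposition}
\begin{proof}
Let $\theta:B_U|b\to B_V|b'$ be an isomorphism. The nonempty set $b$ meets some $\Omega_\sigma$, and the nonempty set $\theta(b\cap\Omega_\sigma)$ meets some $\Omega_\tau$. By Lemma \ref{lem:BU}.(i), $Y_\sigma$ and $Y_\tau$ have homeomorphic nonempty clopen subsets. So Proposition \ref{prop:exponents} gives $|\sigma^{-1}(z)|=|\tau^{-1}(z)|$ for all but finitely many $z$.

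Decompose each of $\sigma$ and $\tau$ into finitely many charts with disjoint domains. Let $G_1,\dots,G_r\in\C$ be the atoms of the finite ring generated by the ranges of all these charts. On $G_k$, the number $|\sigma^{-1}(z)|$ has a constant value $n_k$, namely the number of charts of $\sigma$ whose range contains $G_k$. By \textbf{[C.1]},
\[ \mu(U)=n_1\mu(G_1)+\dots+n_r\mu(G_r). \]
The corresponding formula holds for $\tau$ and $V$. Its coefficients are the same, since each $G_k$ is infinite. Hence $\mu(U)=\mu(V)$.
\end{proof}

This gives the first main result.

\begin{theorem}\label{thm:all}
Let $\lambda$ be a regular uncountable cardinal and $S$ a commutative semigroup with $|S|\le\lambda$. There are Boolean algebras $(B_s)_{s\in S}$ of cardinality $\lambda$ such that $B_s*B_t\cong B_{s+t}$ for all $s,t$, and such that $B_s$ and $B_t$ have no isomorphic direct factors when $s\ne t$. In particular, every commutative semigroup is represented by Boolean spaces.
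\end{theorem}
\begin{proof}
Take the chart system of Proposition \ref{prop:chart}. Choose a nonempty set $U_s$ of measure $s$, and put $B_s=B_{U_s}$. By \textbf{[C.4]}, we can write $U_{s+t}=U\sqcup V$ with $U,V$ nonempty of measures $s,t$. Then
\begin{align*}
B_{s+t}&\cong B_U*B_V \tag*{Lemma \ref{lem:BU}.(iv)}\\
&\cong B_s*B_t. \tag*{Lemma \ref{lem:BU}.(iii)}
\end{align*}
The other assertions follow from Lemma \ref{lem:BU}.(ii) and Proposition \ref{prop:recover}.
\end{proof}

\begin{example}
Every semigroup of size at most $\aleph_1$ is represented by algebras of size $\aleph_1$. For the group $\mathbb Z/2$ of Ex.~\ref{ex:group}, this is the least possible size, by \cite{tr80} or Cor.~\ref{cor:groupfree} below.
\end{example}

\section{Diagrams}\label{sec:diagram}

We now turn to countable algebras. This section recalls how a transitive relation determines a family of metrizable Boolean spaces. The material is a variant of the theory of primitive spaces of Pierce \cite{pierce72} and Hanf \cite{hanf74}, in a form close to the trim partitions of Apps \cite{apps}. We include proofs, as we also need to keep track of a countable dense subspace.

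\begin{definition}
A \textbf{diagram} is a countable set $P$ with a transitive relation $\prec$, where $p\prec p$ is allowed. We write $r\preceq p$ if $r\prec p$ or $r=p$, and put $\partial p=\{r:r\prec p\}$.

Let $X$ be a metrizable Boolean space with a countable subset $T$ and a labelling $\lab:T\to P$. A \textbf{cell} with \textbf{centre} $x\in T$ is a clopen set $U\ni x$ such that $\lab(y)\prec\lab(x)$ for all $y\in T\cap U$ other than $x$. Its \textbf{type} is $\lab(x)$. We call $X$ a \textbf{$P$-space} if:
\begin{enumerate}[{\bf [P.1]}]
\item Every point of $T$ is the centre of a cell, and every clopen set is a finite disjoint union of cells;
\item If $p\prec\lab(x)$, then every neighbourhood of $x$ contains infinitely many points labelled $p$.
\end{enumerate}
\end{definition}

A clopen subset of a cell which contains the centre is again a cell with that centre.

\begin{lemma}\label{lem:cell}
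Let $P$ be a diagram and $p\in P$.
\begin{enumerate}[(i)]
\item There is a $P$-space $X_p$, with labelled set $T_p$, which is itself a cell of type $p$;
\item Between any two cells of type $p$, in any $P$-spaces, there is a homeomorphism carrying the labelled points of one onto those of the other.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $X_p$ be the set of finite or infinite sequences $(p_1,n_1),(p_2,n_2),\dots$ with $p\succ p_1\succ p_2\succ\cdots$ and $n_i\in\N$. Let $T_p$ be the tree of finite sequences. Label the empty sequence by $p$, and any other finite sequence by its last $p_i$. Identifying a sequence with its set of finite initial segments makes $X_p$ a closed subspace of $2^{T_p}$.

The clopen algebra is generated by the sets $N_u$ of extensions of $u\in T_p$. Let $F\subseteq T_p$ be finite, nonempty, and closed under initial segments. The algebra generated by $\{N_u:u\in F\}$ has one atom for each $u\in F$, obtained from $N_u$ by removing $N_v$ for each immediate successor $v\in F$ of $u$. This atom is a cell with centre $u$, and it contains all but finitely many immediate successors of $u$. Both axioms follow.

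(ii) A \emph{matching} consists of finite partitions of the two cells into cells with specified centres, and a type-preserving bijection between the blocks. We start from the trivial matching.

Suppose that a block with centre $x$ is partitioned into cells with centres $x,x_1,\dots,x_k$. Then $\lab(x_i)\prec\lab(x)$. By \textbf{[P.2]}, the partner block, with centre $y$, contains distinct points $y_1,\dots,y_k\ne y$ with the same labels as $x_1,\dots,x_k$. Remove from it small disjoint cells centred at the $y_i$ and avoiding $y$. What remains is a cell with centre $y$. So we have refined the matching, keeping all previously matched centres.

By \textbf{[P.1]}, such refinements can make any given clopen set a union of blocks, and any given labelled point a centre. Do this alternately on the two sides, for all of the countably many clopen sets and labelled points. The limit is an isomorphism of clopen algebras, and the induced homeomorphism sends each centre to its partner.
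\end{proof}

\begin{definition}
A diagram is \textbf{multiplicative} if it is also a monoid, written multiplicatively, such that
\begin{equation}\label{eq:leibniz}
\partial(pp')=(\partial p)\,p'\ \cup\ p\,(\partial p')\ \cup\ (\partial p)(\partial p').
\end{equation}
\end{definition}

From now on, we let either $Z_p=X_p$ for all $p$, or $Z_p=T_p$ for all $p$. The arguments apply to both choices. We write $Y\sqsubseteq Z$ if $Y$ is homeomorphic to an open subset of $Z$.

\begin{lemma}\label{lem:Z}
Let $P$ be a diagram.
\begin{enumerate}[(i)]
\item Every open subset of $Z_p$ is a union of open sets, each homeomorphic to $Z_r$ for some $r\preceq p$;
\item If $r\preceq p$, then $Z_r\sqsubseteq O$ for every open neighbourhood $O$ of the centre of $Z_p$;
\item If $P$ is multiplicative, then $Z_p\times Z_{p'}\cong Z_{pp'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cell}.(ii), parts (i) and (ii) follow from \textbf{[P.1]} and \textbf{[P.2]}. For (iii), label $(x,y)\in T_p\times T_{p'}$ by $\lab(x)\lab(y)$. The inclusion $\supseteq$ in (\ref{eq:leibniz}) shows that a product of cells is a cell. Every clopen subset of $X_p\times X_{p'}$ is a finite disjoint union of clopen rectangles, so \textbf{[P.1]} holds. The inclusion $\subseteq$ gives \textbf{[P.2]}. Thus $X_p\times X_{p'}$ is a $P$-space which is a cell of type $pp'$, and Lemma \ref{lem:cell}.(ii) applies.
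\end{proof}

\section{Countable Boolean Algebras}\label{sec:countable}

In this section we prove the converse of Proposition \ref{prop:necessary}. Throughout the construction, $S$ is a countable semigroup with a positive order. We will place $S$ inside a multiplicative diagram. The difficulty is that different elements of a diagram may give homeomorphic spaces. To prevent this, we first put below each $s\in S$ an idempotent which remembers $s$, and then make the idempotents topologically recognizable.

\begin{lemma}\label{lem:Q}
There is a countable positive ordered monoid $Q$, containing $S$ as an ordered subsemigroup of $Q\setminus\{0\}$, such that:
\begin{enumerate}[(i)]
\item If $q\le q_1+q_2$, then $q=q_1'+q_2'$ for some $q_1'\le q_1$ and $q_2'\le q_2$;
\item For each $s\in S$ there is an $e_s\in Q$ such that every $q\le e_s$ is idempotent, and such that for $t\in S$ we have $e_s\le t$ if and only if $s\le t$.
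\end{enumerate}
\end{lemma}
\begin{proof}
Adjoin a new zero to $S$ as a least element. By Lemma \ref{lem:refine}, the result embeds into a countable positive ordered monoid $M$ with refinement. Let $\mu:\C\to M$ be the measure of Lemma \ref{lem:measure}. It is monotone and subadditive, since $M$ is positive. On $M\times\C$, define
\[ (a,F)+(b,G)=(a+b,F\cup G),\qquad (a,F)\le(b,G)\iff a+\mu(F\setminus G)\le b. \]
The relation is reflexive. It is transitive, since $(a,F)\le(b,G)\le(c,H)$ gives
\[ a+\mu(F\setminus H)\le a+\mu(F\setminus G)+\mu(G\setminus H)\le b+\mu(G\setminus H)\le c. \]
It is translation-invariant, since $(F\cup H)\setminus(G\cup H)\subseteq F\setminus G$, and $(0,\emptyset)$ lies below every element. Let $Q$ be the associated ordered monoid. Then $a\mapsto(a,\emptyset)$ embeds $M$ into $Q$.

(i) Suppose that $(a,F)\le(b_1+b_2,G_1\cup G_2)$, and put $H=F\setminus(G_1\cup G_2)$. Then $a+\mu(H)\le b_1+b_2$. By refinement, $a=a_1+a_2$ and $\mu(H)=x_1+x_2$ with $a_j+x_j\le b_j$. By Lemma \ref{lem:measure}.(i), or trivially if $H$ is empty, $H=H_1\sqcup H_2$ with $\mu(H_j)\le x_j$. The two elements $(a_j,(F\cap G_j)\cup H_j)$ lie below the respective $(b_j,G_j)$, and their sum is $(a,F)$.

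(ii) Put $e_s=(0,U_s)$. Then $e_s\le(t,\emptyset)$ if and only if $s=\mu(U_s)\le t$. If $(a,F)\le e_s$, then $a=0$ by positivity, so $(a,F)$ is idempotent.
\end{proof}

List the idempotents of $Q$ as $\epsilon_1,\epsilon_2,\dots$, with each occurring infinitely often, and put
\[ \ell(q)=\{n\ge1:\ q\not\le\epsilon_n\}. \]
This is monotone in $q$, and $\ell(0)=\emptyset$. By positivity, a sum lies below an idempotent exactly when both summands do. Hence $\ell(q+q')=\ell(q)\cup\ell(q')$.

We will encode each number $n\in\ell(q)$ by a letter $k_n$, and use one further letter $w$ to tell the $k_n$ apart.

\begin{definition}\label{def:P}
Let $J$ be the free commutative monoid on the letters $w,k_1,k_2,\dots$, written multiplicatively.
\begin{enumerate}[(i)]
\item Define subsets $D(j)\subseteq J$ by $D(1)=\{1\}$, $D(jj')=D(j)D(j')$, and
\[ D(w)=\{1,w\},\qquad D(k_n)=\{1,w,\dots,w^{n-1},k_n\}. \]
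\item For $q\in Q\setminus\{0\}$, let $J_q$ be the submonoid generated by $w$ and the $k_n$ with $n\in\ell(q)$. Put $J_0=\{1\}$.
\item Let $P=Q\times J$, with product $(q,j)(q',j')=(q+q',jj')$. Identify $j\in J$ with $(0,j)$, and extend $D$ to $P$ by
\[ D(q,j)=\{q':q'\le q\}\times D(j)J_q. \]
\item Put $r\prec p$ if $r\in D(p)$, except when $r=p=w^i$ for some $i\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}
$P$ is a multiplicative diagram, and $D(p)=\{r:r\preceq p\}$.
\end{lemma}
\begin{proof}
Clearly $p\in D(p)$, which gives the second assertion. Checking on letters shows that $j'\in D(j)$ implies $D(j')\subseteq D(j)$, and that $j'\in J_q$ implies $D(j')\subseteq J_q$. Also $J_{q'}\subseteq J_q$ when $q'\le q$. So if $(q',j')\in D(q,j)$, then
\[ D(j')J_{q'}\subseteq D(j)J_qJ_q=D(j)J_q, \]
and hence $D(q',j')\subseteq D(q,j)$. Moreover, $\partial w^i=\{w^h:h<i\}$, so $w^i\prec r\prec w^i$ never holds. Thus $\prec$ is transitive.

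We have $J_{q+q'}=J_qJ_{q'}$. Together with Lemma \ref{lem:Q}.(i), this gives $D(pp')=D(p)D(p')$ for all $p,p'\in P$. If one of $p,p'$ is not a power of $w$, then neither is $pp'$, and both sides of (\ref{eq:leibniz}) equal $D(p)D(p')$. If $p=w^i$ and $p'=w^{i'}$, both sides equal $\{w^h:h<i+i'\}$.
\end{proof}

For $p\in P$, put $\Lambda(p)=\{n:k_n\preceq p\}$. From Definition \ref{def:P} we read off that
\begin{equation}\label{eq:Lambda}
\Lambda(q,j)=\ell(q)\cup\{n:k_n\text{ occurs in }j\}.
\end{equation}
The next lemma shows that this set can be recovered from the space $Z_p$.

\begin{lemma}\label{lem:labels}
For $m,n\ge1$ and $p,p'\in P$:
\begin{enumerate}[(i)]
\item $Z_{w^i}\sqsubseteq Z_{k_n}$ if and only if $i<n$;
\item If $Z_{k_m}\sqsubseteq Z_{k_n}$, then $m=n$;
\item $Z_{k_n}\sqsubseteq Z_p$ if and only if $n\in\Lambda(p)$;
\item If $Z_p\sqsubseteq Z_{p'}$, then $\Lambda(r)=\Lambda(p)$ for some $r\preceq p'$.
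\end{enumerate}
\end{lemma}
\begin{proof}
The space $Z_1$ is a point, and $Z_w$ is a convergent sequence with its limit. So $Z_{w^i}\cong(Z_w)^i$ is scattered, and its $i$-th Cantor--Bendixson derivative is a single point. On the other hand, $Z_{k_n}$ is not scattered: since $k_n\prec k_n$, its points labelled $k_n$ form a set without isolated points.

By Lemma \ref{lem:Z}.(i), an open subset of $Z_{k_n}$ either contains an open copy of $Z_{k_n}$, or is covered by open copies of spaces $Z_{w^i}$ with $i<n$. In the second case its $n$-th derivative is empty.

(i) An open copy of $Z_{w^i}$ is scattered, so it falls under the second case, and $i<n$. The converse is Lemma \ref{lem:Z}.(ii).

(ii) An open copy of $Z_{k_m}$ is not scattered, so it falls under the first case. Thus also $Z_{k_n}\sqsubseteq Z_{k_m}$, and (i) gives $m=n$.

(iii) One direction is Lemma \ref{lem:Z}.(ii). Conversely, suppose that $Z_{k_n}\sqsubseteq Z_p$. As $Z_{k_n}$ is not scattered, Lemma \ref{lem:Z}.(i) gives an $r=(q,j)\preceq p$, not a power of $w$, with $Z_r\sqsubseteq Z_{k_n}$. If $q\ne0$, then $w^n\preceq r$, contradicting (i). So $q=0$, and some $k_m$ occurs in $j$. Then $Z_{k_m}\sqsubseteq Z_r\sqsubseteq Z_{k_n}$, so $m=n$ by (ii). Hence $k_n\preceq r\preceq p$.

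(iv) Consider an open copy of $Z_p$ in $Z_{p'}$. By Lemma \ref{lem:Z}.(i), its centre has an open neighbourhood inside the copy which is homeomorphic to $Z_r$ for some $r\preceq p'$. By Lemma \ref{lem:Z}.(ii), we get $Z_p\sqsubseteq Z_r\sqsubseteq Z_p$. Now apply (iii).
\end{proof}

For $q\in Q$, we abbreviate $Z_{(q,1)}$ to $Z_q$.

\begin{proposition}\label{prop:ordered}
For all $s,t\in S$:
\begin{enumerate}[(i)]
\item The isolated points of $Z_s$ form an infinite dense set;
\item $Z_s\times Z_t\cong Z_{s+t}$;
\item $Z_s\sqsubseteq Z_t$ if and only if $s\le t$.
\end{enumerate}
In particular, $(Z_s)_{s\in S}$ is a representation of $S$.
\end{proposition}
\begin{proof}
We have $1\preceq r$ for all $r\in P$, and $w\preceq(s,1)$. So (i) and (ii) follow from Lemma \ref{lem:Z}, as does the fact that $s\le t$ implies $Z_s\sqsubseteq Z_t$.

Suppose that $Z_s\sqsubseteq Z_t$. Since $e_s\le s$, we have $Z_{e_s}\sqsubseteq Z_t$. By Lemma \ref{lem:labels}.(iv) and (\ref{eq:Lambda}), there is a $q\le t$ such that $\ell(q)$ and $\ell(e_s)$ differ by a finite set. Every idempotent was listed infinitely often, so $q$ and $e_s$ lie below the same idempotents. As $e_s$ is idempotent, $q\le e_s$. Then $q$ is itself idempotent by Lemma \ref{lem:Q}.(ii), so $e_s\le q\le t$. By Lemma \ref{lem:Q}.(ii) again, $s\le t$.
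\end{proof}

\begin{example}
Consider the semigroups of Ex.~\ref{ex:ordered}. From $\mathbb Q_{>0}$ we obtain countable atomic algebras $B_r$ with $B_r*B_{r'}\cong B_{r+r'}$, such that $B_r$ is isomorphic to a direct factor of $B_{r'}$ exactly when $r\le r'$. So $B_1$ has a free $n$-th root for every $n$, although $B_1*B_1\not\cong B_1$. From the elements $(1,0)$ and $(1,1)$ of $\N_{>0}\times\mathbb Z/n$, we obtain two countable atomic algebras whose $m$-th free powers are isomorphic exactly when $n$ divides $m$.
\end{example}

For two large classes of semigroups, no assumption on atoms is needed.

\begin{corollary}\label{cor:groupfree}
Let $S$ be a countable commutative semigroup which is periodic (for example, finite) or cancellative. Then $S$ is represented by countable Boolean algebras if and only if all subgroups of $S$ are trivial.
\end{corollary}
\begin{proof}
Suppose that a group $G$ is represented by metrizable Boolean spaces. The number of isolated points is a homomorphism to the multiplicative monoid $\N\cup\{\infty\}$, where $0\cdot\infty=0$. This monoid has only trivial subgroups, so the number is constant on $G$. If it is infinite, $G$ is trivial by Proposition \ref{prop:necessary}. If it is $n<\infty$, each space consists of $n$ isolated points together with either nothing or a Cantor set. The spaces are all finite or all infinite, since each is a Cartesian factor of every other. So they are homeomorphic, and again $G$ is trivial.

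Conversely, suppose that all subgroups of $S$ are trivial. By Proposition \ref{prop:ordered}, it suffices to show that $S$ is naturally ordered. Let $s=s+u+v$. If $S$ is periodic, then $nu=(n+1)u$ for some $n\ge1$, and
\[ s=s+nu+nv=s+(n+1)u+nv=s+u. \]
If $S$ is cancellative, then $u+v$ is an identity element of $S$. So $u$ is invertible, hence equal to the identity, and $s=s+u$.
\end{proof}

\begin{example}\label{ex:finite}
In general the assumption on atoms does matter. By Ketonen's theorem \cite{ketonen}, applied to $\mathbb Z/3$, there is a countable algebra $B$ whose direct powers satisfy $B\cong B^4\not\cong B^2$. If $F$ is the algebra with two atoms and four elements, this says that $B\cong B*F*F\not\cong B*F$. So the semigroup generated by $B$ and $F$ under free product is not naturally ordered.
\end{example}

We can now state the second main result in full.

\begin{theorem}\label{thm:countable}
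For a countable commutative semigroup $S$, the following are equivalent:
\begin{enumerate}[(i)]
\item $S$ is naturally ordered;
\item $S$ is represented by countably infinite atomic Boolean algebras;
\item $S$ is represented by countable Boolean algebras with infinitely many atoms;
\item $S$ is represented by countable metrizable spaces with infinitely many isolated points;
\item $S$ is represented by metrizable spaces with infinitely many isolated points.
\end{enumerate}
\end{theorem}
\begin{proof}
If (i) holds, then $S$ has a positive order. Proposition \ref{prop:ordered} gives (ii) when $Z_p=X_p$, and (iv) when $Z_p=T_p$. Clearly (ii) implies (iii) and (iv) implies (v), while (iii) implies (v) by Stone duality. Finally, (v) implies (i) by Proposition \ref{prop:necessary}.
\end{proof}

\end{document}
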